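\documentclass[reqno,tbtags,a4paper,12pt]{amsart}

\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}[section]
\newtheorem{propos}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Lk}{\mathop{\rm link}\nolimits}
\newcommand{\St}{\mathop{\rm star}\nolimits}
\newcommand{\cone}{\mathop{\rm cone}\nolimits}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hT}{\widehat{T}}

\title[Manifolds with prescribed links of vertices]{A short
construction of combinatorial manifolds with prescribed links of
vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
A.\,A.\,Gaifullin proved that a multiple of any balanced set of
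oriented combinatorial spheres, supplemented by some pairs
$(Z,-Z)$, is the set of links of vertices of an oriented
combinatorial manifold. We give a short self-contained proof. The
spheres are placed in one simplex, and the manifold is assembled by
means of involutions indexed by faces of this simplex. Involutions
of nested faces have to commute. We make one of them a left
multiplication in a finite group and the other a right
multiplication, so no computation is needed. The argument also
proves the cubic version of the theorem, now with a genuine cubic
complex, and the versions for pseudo-manifolds and for a prescribed
pairing of vertices.
\end{abstract}

\maketitle

\section{Introduction}

A finite simplicial complex is a {\it combinatorial sphere} if it is
piecewise-linearly (PL) homeomorphic to the boundary of a simplex,
and a {\it combinatorial manifold} if all links of its vertices are
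combinatorial spheres. Isomorphisms of oriented complexes preserve
the orientation and {\it anti-isomorphisms} reverse it. We write $-Y$
for $Y$ with the opposite orientation and $Y'$ for the barycentric
subdivision of~$Y$. Sets of complexes may have repetitions.

The set of links of vertices of an oriented combinatorial manifold
determines its Pontryagin numbers~\cite{LeRo78}. This is one of the
reasons for the following question, posed by
A.\,A.\,Gaifullin~\cite{Gai08}.

\begin{question}
Which sets $Y_1,\ldots,Y_k$ of oriented $(n-1)$-dimensional
combinatorial spheres occur as the set of links of vertices of an
oriented combinatorial manifold?
\end{question}

Since every edge has two ends, such a set must be {\it balanced}:
the vertices of $Y_1\sqcup\ldots\sqcup Y_k$ must split into pairs
with anti-isomorphic links. The main theorem of~\cite{Gai08},
announced in~\cite{Gai07}, is a partial converse.

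\begin{theorem}\label{main}
Let $Y_1,\ldots,Y_k$ be a balanced set of oriented
$(n-1)$-dimensional combinatorial spheres. One can construct an
integer $r\geqslant1$, oriented combinatorial spheres
$Z_1,\ldots,Z_l$, and an oriented $n$-dimensional combinatorial
manifold~$K$ whose links of vertices are, up to isomorphism,
$$
\underbrace{Y_1,\ldots,Y_1}_{r},\ldots,
\underbrace{Y_k,\ldots,Y_k}_{r},Z_1,\ldots,Z_l,-Z_1,\ldots,-Z_l.
$$
\end{theorem}

For decompositions into cubes the additional pairs are not needed,
provided that the spheres are subdivided.

\begin{theorem}\label{cubic}
Under the same assumption one can construct an integer
$r\geqslant1$ and an oriented cubic manifold~$X$ whose links of
vertices are, up to isomorphism, $Y_1',\ldots,Y_k'$, each taken $r$
times.
\end{theorem}

In~\cite{Gai08} two cubes of~$X$ are allowed to meet in several
faces. Here they meet in at most one, so Theorem~\ref{cubic} is
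slightly stronger than the original statement.

Our purpose is a simpler proof of these theorems. The proof
in~\cite{Gai08} encodes the complexes by edge-coloured graphs and
reduces the problem to finding certain commuting involutions. To
find them, one forms auxiliary bipartite graphs on the simplices,
takes all matchings between their parts, and lets the matchings act
on each other by partial conjugations. Commutativity is then checked
case by case. Finally, Theorem~\ref{main} is deduced from
Theorem~\ref{cubic} through a chain homotopy, modulo elements of
order~$2$, between the barycentric subdivision and the identity on a
chain complex of spheres. For the related problem of realization of
cycles Gaifullin later found more compact forms of the
construction~\cite{Gai08a,Gai13,Gai16}. They too work with tuples of
involutions whose entries conjugate one another. We know of no other
proof of Theorem~\ref{main}.

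In the present proof the matchings and their conjugations are
replaced by an induction whose step is the single formula
$uf_j\mapsto uT_vf_j$ (Proposition~\ref{commute}). Commutativity
becomes the associative law in a group. The cubes of~$X$ are just
orbits of the commuting involutions, so coloured graphs are not
needed. The manifold~$K$ consists of two copies of a triangulation
of~$X$ itself. Its superfluous links are paired off by reflections of
cubes, so the chain homotopy is not needed either. Apart from
elementary PL topology, we use no earlier results.

Several ingredients are borrowed. The plan of building a cubic
complex from commuting involutions, the relabelling of vertices in
all possible ways, the auxiliary $\Z_2$-coordinates, and the use of
the symmetries of a cube come from~\cite{Gai08}. Involutions indexed
by subsets and commuting for nested subsets appear
in~\cite{Gai08a}, and conjugates of the initial involutions are used
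in~\cite{Gai13,Gai16}. Assembling a space from such involutions goes
back to the reflection group method of M.\,Davis~\cite{Dav83}.
Letting a subgroup act through a choice of coset representatives is
the device behind B.\,H.\,Neumann's permutational
products~\cite{Neu60}. Alternating finite coverings with gluings is
familiar from, for example, the work of I.\,Agol~\cite{Ago13}.

In section~\ref{s-results} we state the theorems for
pseudo-manifolds, in the generality of~\cite{Gai08}. The involutions
are constructed in sections~\ref{s-vertex} and~\ref{s-commute}, the
complex~$X$ in section~\ref{s-X}, and the complex~$K$ in
section~\ref{s-K}.

\section{Main construction}

\subsection{Basic definitions}
All complexes are finite. A {\it cubic complex} is a cell complex
whose closed cells are cubes, any two of which are disjoint or meet
in a common face. The link of its vertex~$b$ is the simplicial
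complex having one $(j-1)$-simplex for each $j$-cube containing~$b$.

A simplicial or cubic complex is an $n$-dimensional {\it
pseudo-manifold} if every cell lies in an $n$-cell, every
$(n-1)$-cell lies in exactly two $n$-cells, and the links of nonempty
cells of codimension at least~$2$ are connected. Thus, as
in~\cite{Gai08}, pseudo-manifolds are normal. Links of vertices of an
oriented pseudo-manifold are oriented by the following rule: an
ordered $(n-1)$-simplex of $\Lk b$ is positive if the corresponding
edges, directed away from~$b$, form a positive frame.

By $\Sym(A)$ we denote the group of permutations of a set~$A$,
composed from right to left. An {\it involution} is any
permutation~$T$ with $T^2=1$; it may have fixed points.

\subsection{Results}\label{s-results}
For $n=1$ a circle with $3k$ edges proves both theorems of the
introduction. From now on $n\geqslant2$.

Let $Y_1,\ldots,Y_k$ be connected oriented $(n-1)$-dimensional
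simplicial pseudo-manifolds and let $V$ be the vertex set of
$Y=Y_1\sqcup\ldots\sqcup Y_k$. A {\it pairing} on~$Y$ is an
involution $y\mapsto\tilde y$ of~$V$ together with anti-isomorphisms
$\chi_y:\St y\to\St\tilde y$ such that $\chi_y(y)=\tilde y$ and
$\chi_{\tilde y}=\chi_y^{-1}$. A balanced set admits a pairing,
because a star is the cone over a link. We assume that a pairing is
given.

\begin{theorem}\label{thX}
There are an integer $r\geqslant1$, an oriented $n$-dimensional cubic
pseudo-manifold~$X$, and isomorphisms $\iota_b:\Lk b\to Y'_{i(b)}$
for all vertices~$b$ of~$X$, such that $i(b)$ takes each of the
values $1,\ldots,k$ exactly $r$ times. Moreover, let $e$ be an edge
with ends $b$ and~$c$, regarded as a vertex of both $\Lk b$ and
$\Lk c$. Then

\textnormal{1)} $\iota_b(e)$ and $\iota_c(e)$ are barycenters of
simplices of~$Y$ of the same dimension;

\textnormal{2)} if $\iota_b(e)=y\in V$, then $\iota_c(e)=\tilde y$,
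and translation along~$e$ identifies the stars of~$e$ in $\Lk b$ and
$\Lk c$ by the mapping induced by~$\chi_y$.
\end{theorem}

\begin{theorem}\label{thK}
The complex $X$ can be chosen so that $X\sqcup X$ has a PL
triangulation~$K$ whose links of vertices are $Y_1,\ldots,Y_k$, each
taken $2r$ times, and several pairs $Z_j,-Z_j$.
\end{theorem}

If the $Y_i$ are combinatorial spheres, then $X$ is a PL manifold,
and every PL triangulation of a PL manifold is a combinatorial
manifold. Hence Theorems~\ref{main} and~\ref{cubic} follow.

\begin{remark}
In general, the link of a point in a polyhedron is well defined up to
PL homeomorphism~\cite[Chapter~2]{RoSa72}. So every link of a vertex
of~$K$ is PL homeomorphic to some~$Y_i$ or to an iterated suspension
of the link of a simplex of some~$Y_i'$. Thus Theorem~\ref{thK} also
contains Theorems~2.1 and~3.1 of~\cite{Gai08}, which concern
pseudo-manifolds and manifolds with singularities of a given class.
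Theorem~\ref{thX} contains Theorems~2.2 and~2.3 of that paper.
\end{remark}

\subsection{Involutions for vertices}\label{s-vertex}
Let $\Delta$ be the $(n-1)$-skeleton of the simplex with vertex
set~$V$. We treat its simplices as subsets of~$V$ and denote the set
of nonempty ones by~$\Omega$. For an oriented $(n-1)$-dimensional
pseudo-manifold $L\subset\Delta$ and $\sigma\in\Omega$, let
$$
[L]_\sigma\in C_{n-1}(\Delta;\Z)
$$
be the sum of the positively oriented $(n-1)$-simplices of~$L$
containing~$\sigma$. This chain is nonzero exactly when $\sigma$ is a
simplex of~$L$.

Put $A_1=\Sym(V)\times\{1,\ldots,k\}$. For $(g,i)\in A_1$ let
$L_{(g,i)}=g(Y_i)\subset\Delta$, with the orientation carried over
from~$Y_i$ by~$g$.

\begin{definition}
A {\it family} is a finite set~$A$ with a surjection
$\varphi:A\to A_1$ whose fibers all have the same size. We write
$L_a=L_{\varphi(a)}$. A permutation~$T$ of~$A$ {\it reverses} a
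simplex $\sigma\in\Omega$ if
$$
[L_{Ta}]_\sigma=-[L_a]_\sigma\quad\text{for all }a\in A.
$$
\end{definition}

Two properties are immediate from the definition.
\begin{itemize}
\item[(R1)] A permutation that reverses $\sigma$ reverses every
$\tau\supset\sigma$.
\item[(R2)] A product of an odd number of permutations that reverse
$\tau$ reverses~$\tau$.
\end{itemize}

\begin{propos}\label{vertex}
For each $v\in V$ the family $A_1$ has an involution $t_v$ that
reverses~$v$.
\end{propos}

\begin{proof}
Extend the mappings $\chi_y$ to permutations $\varkappa_y$ of~$V$ so
that $\varkappa_{\tilde y}=\varkappa_y^{-1}$. (If $\tilde y=y$,
extend by the identity.) Given $(g,i)$, put $y=g^{-1}(v)$. If
$y\notin Y_i$, then $[L_{(g,i)}]_v=0$, and we let $t_v$ fix $(g,i)$.
If $y\in Y_i$ and $\tilde y\in Y_j$, we put
\begin{equation}\label{tv}
t_v(g,i)=(g\varkappa_{\tilde y},j).
\end{equation}
Since $g\varkappa_{\tilde y}$ takes $\tilde y$ to~$v$, a second
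application of~$t_v$ gives
$(g\varkappa_{\tilde y}\varkappa_y,i)=(g,i)$. Since
$\chi_{\tilde y}$ is an anti-isomorphism,
\[
[g\varkappa_{\tilde y}(Y_j)]_v
=g\varkappa_{\tilde y}\bigl([Y_j]_{\tilde y}\bigr)
=-g\bigl([Y_i]_y\bigr)=-[g(Y_i)]_v.\qedhere
\]
\end{proof}

\subsection{Commuting involutions}\label{s-commute}
The next proposition is the main step.

\begin{propos}\label{commute}
There is a family $A$ with involutions $T_\sigma$,
$\sigma\in\Omega$, such that

\textnormal{(a)} $T_\sigma$ reverses $\sigma$;

\textnormal{(b)} $T_\sigma T_\tau=T_\tau T_\sigma$ whenever
$\sigma\subset\tau$;

\textnormal{(c)} $\varphi T_v=t_v\varphi$ for all $v\in V$.
\end{propos}

\begin{proof}
By induction on $m=1,\ldots,n$ we construct a family with such
involutions for all $\sigma$ with $|\sigma|\leqslant m$. For $m=1$
take $A_1$ and $T_v=t_v$.

Let $A$ be the family obtained for some $m<n$. Fix $a_0\in A$ and
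define $\psi:\Sym(A)\to A$ by $\psi(f)=f(a_0)$. All fibers of~$\psi$
have the same size, so $\Sym(A)$ with the mapping $\varphi\psi$ is a
family. For $|\sigma|\leqslant m$ put
$$
\hT_\sigma(f)=T_\sigma f.
$$
These involutions inherit (b). They also inherit (a) and~(c), because
$\psi\hT_\sigma=T_\sigma\psi$.

Now let $|\tau|=m+1$. Denote by $H\subset\Sym(A)$ the subgroup
generated by all $T_\sigma$ with $\sigma\subsetneq\tau$. Choose a
vertex $v\in\tau$ and representatives $f_1,f_2,\ldots$ of the cosets
$Hf$. Then $T_v\in H$, and each element of $\Sym(A)$ is uniquely
written as $uf_j$ with $u\in H$. Put
$$
\hT_\tau(uf_j)=uT_vf_j.
$$
This is an involution, since $T_v^2=1$. It multiplies $u$ on the
right, whereas $\hT_\sigma$, $\sigma\subsetneq\tau$, multiplies $u$
on the left. Hence they commute. Distinct simplices with $m+1$
vertices are not nested, so (b) is proved.

Finally, for $f=uf_j$ we have
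$\psi(\hT_\tau f)=(uT_vu^{-1})(\psi(f))$. The permutation
$uT_vu^{-1}$ is a product of an odd number of involutions $T_\sigma$
with $\sigma\subsetneq\tau$. By (R1) and~(R2) it reverses~$\tau$.
This proves~(a) for~$\hT_\tau$.
\end{proof}

\subsection{Construction of the pseudo-manifold $X$}\label{s-X}
Here we prove Theorem~\ref{thX}. Take the family~$A$ of
Proposition~\ref{commute}, and let $\varepsilon_\sigma$,
$\sigma\in\Omega$, be the standard basis of~$\Z_2^\Omega$. Put
$$
B=A\times\Z_2^\Omega,\qquad \varphi(a,x)=\varphi(a),\qquad
T_\sigma(a,x)=(T_\sigma a,x+\varepsilon_\sigma).
$$
The family~$B$ still satisfies (a)--(c). It will be the vertex set
of~$X$.

Simplices of~$\Delta'$ are subsets $\pi\subset\Omega$ linearly
ordered by inclusion. A nonempty $\pi$ belongs to~$L_b'$ if and only
if its largest member belongs to~$L_b$. By (a) and~(R1), each
$T_\sigma$ with $\sigma\in\pi$ reverses this largest member.
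Therefore:
\begin{itemize}
\item[$(*)$] if $\pi\in L_b'$ and $\sigma\in\pi$, then
$\pi\in L'_{T_\sigma b}$; if also $|\pi|=n$, then $L_b'$ and
$L'_{T_\sigma b}$ give $\pi$ opposite orientations.
\end{itemize}

{\it Cubes.} Let $b\in B$ and let $\pi$ be a simplex of~$L_b'$,
possibly empty. The involutions $T_\sigma$, $\sigma\in\pi$, commute
by~(b). Denote by $\square(b,\pi)$ the orbit of~$b$ under the group
that they generate. The projection $B\to\Z_2^\Omega$ maps this orbit
bijectively onto the vertex set of a $|\pi|$-dimensional face of
$[0,1]^\Omega$. We span the orbit by a copy of this face and call it
a {\it cube of type}~$\pi$. The type is determined by the orbit.

By $(*)$, for each $c\in\square(b,\pi)$ we have $\pi\in L_c'$ and
$\square(c,\pi)=\square(b,\pi)$. So the faces of this cube are again
among our cubes: they are the $\square(c,\rho)$ with
$\rho\subset\pi$. For the same reason, the cubes containing~$b$ are
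precisely the $\square(b,\pi)$ with $\pi\in L_b'$. Comparing
projections to~$\Z_2^\Omega$ we get
$$
\square(b,\pi)\cap\square(b,\rho)=\square(b,\pi\cap\rho).
$$
Hence the cubes form a cubic complex~$X$, and $\Lk b=L_b'$ for
every~$b$. These links are connected pseudo-manifolds, so $X$ is a
pseudo-manifold.

{\it Orientation.} The orientation of $L_b'$ orients all $n$-cubes
containing~$b$ coherently. The orientation of a cube of type~$\pi$
does not depend on which vertex is used. Indeed, when we pass from
$b$ to $T_\sigma b$, $\sigma\in\pi$, exactly one vector of the frame
of outgoing edges changes sign, and by $(*)$ the orientation
of~$\pi$ changes too. Thus $X$ is oriented, and $\Lk b=L'_b$ as
oriented complexes.

{\it Agreement with the pairing.} If $\varphi(b)=(g,i)$, put $i(b)=i$
and let $\iota_b:L_b'\to Y_i'$ be induced by~$g^{-1}$. Each $i$
occurs $r=|B|/k$ times. The edge~$e$ joining $b$ to $c=T_\sigma b$ is
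the barycenter of~$\sigma$ both in $L_b'$ and in~$L_c'$, which
gives~1). Suppose that $\sigma=\{v\}$, and put $y=g^{-1}(v)$. By (c)
and~\eqref{tv}, $\iota_c$ is induced by $\varkappa_yg^{-1}$.
Translation along~$e$ preserves the types of edges, so it is the
identity on the common star of~$v$ in $L_b'$ and~$L_c'$. Transferred
to~$Y'$ by $\iota_b$ and~$\iota_c$, it is induced by~$\varkappa_y$,
that is, by~$\chi_y$. This gives~2) and proves
Theorem~\ref{thX}.\qed

\subsection{Construction of the triangulation $K$}\label{s-K}
Here we prove Theorem~\ref{thK}. We fold $X$ into the cone
over~$\Delta$, triangulate this cone, and pull the triangulation
back.

{\it Folding.} Let $o$ be the apex of $\cone(\Delta)$. Define a
simplicial mapping
$$
p:X'\to\cone(\Delta'')
$$
by sending all vertices of~$X$ to~$o$, and the center of each cube of
type $\pi\ne\emptyset$ to the barycenter of the simplex
$\pi\in\Delta'$. Let $Q_b$ be the star of $b\in B$ in~$X'$. Since the
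link of $b$ in~$X$ is $L_b'$, the mapping~$p$ restricts to an
isomorphism $Q_b\to\cone(L_b'')$. The cones $Q_b$ cover~$X$, and two
distinct ones meet only in a common subcomplex of their bases.

{\it Triangulation.} Cut $\cone(\Delta)$ at half its height into a
small cone and prisms $\sigma\times[0,1]$, $\sigma\in\Omega$. Keep
the small cone as it is and subdivide the base as~$\Delta''$. Then,
in order of increasing dimension, triangulate each prism as the cone
from an interior point over its already triangulated boundary. In the
resulting triangulation~$D$ each $\cone(\sigma)$ is a subcomplex, and
each simplex meets the base in a face, possibly empty.

For each $b\in B$ and each simplex $\delta$ of~$D$ lying in
$\cone(L_b)$ put
$$
\delta_b=Q_b\cap p^{-1}(\delta).
$$
These simplices triangulate~$Q_b$. Each of them meets the base
of~$Q_b$ in a face, and on the base the triangulation coincides
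with~$X'$. Hence together they form a PL triangulation~$K_0$ of~$X$.
The link of~$b$ in~$K_0$ comes from the small cone, so it is
isomorphic to $L_b$, that is, to~$Y_{i(b)}$.

\begin{propos}\label{pairs}
There is an involution $w\mapsto w^*$ on the set of vertices of~$K_0$
not belonging to~$B$ such that $\Lk w^*$ is anti-isomorphic to
$\Lk w$.
\end{propos}

\begin{proof}
The vertex~$w$ lies in the relative interior of a unique cube of~$X$.
The type of this cube is nonempty; let $\sigma$ be its smallest
member. Let $N$ be the union of the relative interiors of all cubes
whose types contain~$\sigma$. It is an open neighborhood of~$w$.
Reflect each of these cubes so that every vertex~$b$ goes
to~$T_\sigma b$. The reflections agree on common faces and define an
orientation-reversing involution $R:N\to N$ with
$$
pR=p,\qquad R(Q_b\cap N)=Q_{T_\sigma b}\cap N.
$$
Put $w^*=R(w)$. This point is interior to the same cube as~$w$, so
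$w^{**}=w$.

Suppose that a simplex $\delta_b$ meets~$N$. As $N$ is open, it
contains a relative interior point~$x$ of~$\delta_b$. The subcomplex
$\cone(L_{T_\sigma b})$ of~$D$ contains $p(Rx)=p(x)$, and therefore
contains~$\delta$. So $\delta_{T_\sigma b}$ is defined, and
$$
R(\delta_b\cap N)=\delta_{T_\sigma b}\cap N.
$$
Thus $R$ permutes the simplices of~$K_0$ meeting~$N$. It preserves
their dimensions, and also the inclusions among them, since these can
be tested on a single relative interior point. In particular, $w^*$
is a vertex, and the simplices containing~$w$ correspond to those
containing~$w^*$. This is a simplicial bijection
$\Lk w\to\Lk w^*$. It reverses the orientation because $R$ does.
\end{proof}

Let $K=K_0\sqcup K_0$. The vertices from the two copies of~$B$ give
each link~$Y_i$ exactly $2r$ times. Pair every other vertex~$w$ of
the first copy with the vertex~$w^*$ of the second. By
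Proposition~\ref{pairs} their links form a pair $Z,-Z$. This proves
Theorem~\ref{thK}, and with it Theorem~\ref{main}.\qed

\begin{remark}
Every choice above is made from an explicit finite set, so the proof
is an algorithm, as is the one in~\cite{Gai08}. The price of its
brevity is the multiplicity. The number $|A|$ is obtained from
$k\cdot|V|!$ by taking the factorial $n-1$ times, and for large~$n$
the construction of~\cite{Gai08} gives a much smaller~$r$. The
theorems of~\cite{Gai08} reproved here assert no bound on~$r$.
\end{remark}

\end{document}
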